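\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Minimum Cuts of Sparse Relay Networks\\ in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parvaresh and Etkin showed that the cut capacity of a relay network with
independent inputs and conditionally independent outputs is submodular, so
that its minimum can be found in polynomial time. For a network with $n$
nodes, the best general-purpose methods use about $n^2$ cut evaluations and
at least cubic time. We show that if every node has at most $\Delta$
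incoming and $\Delta$ outgoing links, then $\tO(n\Delta^2/\ep^2)$
evaluations and $\tO(\Delta^2/\ep^2)$ ordinary minimum-cost flows give a cut
within a factor $1+\ep$ of the minimum. For Gaussian networks with $L$-bit
gains the total time is $n^{1+o(1)}$ whenever $\Delta L/\ep=n^{o(1)}$. This
exponent is optimal, and no layering is assumed.

For Avestimehr-Diggavi-Tse deterministic networks with $q$ signal levels we
compute the exact capacity in time $n^{1+o(1)}\poly(\Delta q)$, and also in
time $\tO(n^\omega q)$ with no degree bound, where $\omega$ is the matrix
multiplication exponent. In the Gaussian case, a running time that is
subquadratic in $n$ and polynomial in $L$ and $\log(1/\ep)$ would refute the
$k$-Cycle Hypothesis, even for $\Delta=3$.
\end{abstract}

\section{Introduction}

In a relay network a source sends a message to a destination through
intermediate nodes whose transmissions are broadcast and may interfere. A
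cut $\Omega$ is a set of nodes that contains the source but not the
destination. For independent inputs its value is
$F(\Omega)=I(\bX_\Omega;\bY_{\Omega^c}|\bX_{\Omega^c})$, and we write $C$
for the smallest value of a cut. With suitable input distributions, $C$ is
the capacity of the wireless erasure network~\cite{Dana} and of the
deterministic network of Avestimehr, Diggavi and Tse (ADT)~\cite{ADT}. For a
Gaussian network with $n$ nodes it is within $O(n)$ bits of the
capacity~\cite{ADT,LKK}. Wydaeghe~\cite{Wyd} recently proved that, for
unrestricted gains, no algorithm can estimate the Gaussian capacity with an
error of smaller order. We study how quickly $C$ can be computed.

Parvaresh and Etkin~\cite{PE} proved that $F$ is submodular when the outputs
are independent given the inputs. With Orlin's algorithm~\cite{Orlin} they
obtained $C$ from $O(n^5)$ evaluations of $F$ and $O(n^6)$ other operations.
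The cutting plane method of Lee, Sidford and Wong~\cite{LSW} reduces this to
$\tO(n^2)$ evaluations and $\tO(n^3)$ other operations. See~\cite{EN} for
recent strongly polynomial bounds. Sampling methods use $\tO(n/\ep^2)$
evaluations~\cite{ALS}, but their error is $\ep\max F$, and $\max F$ can be
of order $nC$ even in a line network. For wired networks, in contrast,
minimum cuts and minimum-cost flows can be computed in almost-linear
time~\cite{CKL}.

Faster methods are known under structural assumptions. Axiotis et
al.~\cite{AKM} reduce the minimization of a sum of submodular functions with
small supports to maximum flow. This covers erasure networks of bounded
degree, in which each transmitter contributes its own term to $F$. It does
not cover Gaussian or ADT networks of bounded degree, where interference can
couple arbitrarily long sequences of links in one determinant or rank. For
{\em layered} ADT networks there are combinatorial
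algorithms~\cite{AF,GIZ,SR}. Kim and M\'edard~\cite{KM} express the capacity
of a general ADT network with $q$ levels as the rank of a system matrix,
which takes $O((nq)^\omega)$ operations to evaluate.

In this paper we show that sparse wireless networks are almost as easy as
wired ones. Theorem~\ref{thm:general} applies to the whole class of networks
in~\cite{PE}. For bounded degree it finds a nearly minimum cut with a
near-linear number of evaluations. We then show that the evaluations can be
replaced by small local computations. The result is an almost-linear
algorithm for sparse ADT networks (Theorem~\ref{thm:adt}) and for sparse
Gaussian networks (Theorem~\ref{thm:gauss}). The exponent of $n$ cannot be
lowered, since every link of a line network has to be read. We also treat
all dense ADT networks, and dense Gaussian networks in which most links are
weak (Theorem~\ref{thm:dense}).

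One would like the Gaussian running time to depend on the accuracy only
through $\log(1/\ep)$. Theorem~\ref{thm:lower} shows that this is
incompatible with almost-linear time unless the $k$-Cycle
Hypothesis~\cite{PVW} fails. One case remains open. For Gaussian networks in
which nodes have $n^{\Omega(1)}$ strong links we do not obtain almost-linear
time, and in the densest such networks we do not improve on~\cite{LSW}.

Our method uses the wired network whose link capacities are the
point-to-point mutual informations. Its minimum cut is only a crude estimate
of $C$. We correct it by repeatedly adding linear lower bounds on $F$,
obtained from Edmonds' greedy rule~\cite{Edmonds}. The key fact is that each
such bound is a flow on the wired network that never runs against the order
used by the rule. The use of a graph as a preconditioner follows~\cite{AKM},
and the geometric link costs are in the spirit of multiplicative weights
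algorithms for flows~\cite{GK}.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:general}
gives the general algorithm, Section~\ref{sec:models} applies it to the ADT
and Gaussian models, and Section~\ref{sec:lower} proves the lower bound.

\section{Notation}
\label{sec:notation}

The node set $\cV$ has $n$ elements, including the source $s$ and the
destination $d$. Node $v$ sends $X_v$ and receives $Y_v$. As in~\cite{PE},
the inputs are independent, the outputs are independent given all inputs,
and $H(\cdot)$ denotes entropy or differential entropy, assumed finite. For
disjoint $A,B\subseteq\cV$ let
\[
\Phi(A,B)=I(\bX_A;\bY_B|\bX_{A^c}),\quad F(\Omega)=\Phi(\Omega,\Omega^c).
\]
We fix a minimum cut $\Omega^*$, so $C=F(\Omega^*)$.

The {\em weight} of a pair $i\ne j$ is $w_{ij}=\Phi(\{i\},\{j\})$, and a
{\em link} is a pair of positive weight. The input includes the list of the
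$m$ links. Isolated nodes are discarded. The {\em degree} $\Delta$ bounds
the number of links entering a node and the number leaving it. We write
$w(A,B)$ for the total weight of the links from $A$ to $B$,
$w(\Omega)=w(\Omega,\Omega^c)$, and $W$ for the weight of all links. Let $b$
be the largest number such that some path from $s$ to $d$ has all its
weights at least $b$. If there is no such path then $C=0$, so we assume that
one exists.

For $x\in\mathbb{R}^\cV$ put $x(A)=\sum_{v\in A}x(v)$. For a function $f$ on
the links, $\partial f(v)$ is the flow out of $v$ minus the flow into $v$.
We write $z_+=\max(z,0)$. Logarithms are in base two, and $\tO$ hides
factors polylogarithmic in the size and the numerical parameters of the
problem. Our algorithms are randomized and succeed with high probability.

\section{Minimization of the cut-set function}
\label{sec:general}

We first need a two-sided form of the submodularity theorem of~\cite{PE}.
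The argument is essentially theirs. For $v\notin A\cup B$, call
$\Phi(A\cup v,B)-\Phi(A,B)$ the {\em transmit marginal} and
$\Phi(A,B\cup v)-\Phi(A,B)$ the {\em receive marginal} of $v$.

\begin{lem}
\label{lem:marg}
Both marginals are nonnegative. The transmit marginal is nonincreasing in
$A$ and nondecreasing in $B$. The receive marginal is nondecreasing in $A$
and nonincreasing in $B$.
\end{lem}

\begin{proof}
By the chain rule and the two independence assumptions, the marginals equal
\begin{gather*}
H(X_v)-H(X_v|\bY_B,\bX_{(A\cup v)^c}),\\
H(Y_v|\bY_B,\bX_{A^c})-H(Y_v|\bX_\cV),
\end{gather*}
respectively. Each is a mutual information, and conditioning does not
increase entropy.
\end{proof}

Thus $\Phi$ is monotone and subadditive in each argument, and
$\Phi(A,B)\le w(A,B)$. Every cut is left by a link of weight at least $b$,
so $C\ge b$.

\begin{lem}
\label{lem:alpha}
Every cut satisfies $w(\Omega)\le2\Delta^2F(\Omega)$.
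\end{lem}

\begin{proof}
Say that two links $(i,j)$ and $(i',j')$ leaving $\Omega$ conflict if
$(i,j')$ or $(i',j)$ is a link. Each conflicts with fewer than $2\Delta^2$
others, so they can be split into $2\Delta^2$ classes without conflicts. Let
$A$ and $B$ be the tails and heads of the heaviest class. The links from $A$
to $B$ are exactly those of this class, and they form a matching.

Add the nodes of $B$ one at a time. If $j$ is matched to $i$ and $B'$ is the
set already added, then $\Phi(\{i\},B')\le w(\{i\},B')=0$. The receive
marginal of $j$ at $(A,B')$ is at least its marginal at $(\{i\},B')$, hence
at least $w_{ij}$. So
$F(\Omega)\ge\Phi(A,B)\ge w(A,B)\ge w(\Omega)/(2\Delta^2)$.
\end{proof}

Let $V_1,\dots,V_r$ be an ordered partition of $\cV$ into blocks. Start from
$(A,B)=(\emptyset,\cV)$. For $k=1,\dots,r$, remove the nodes of $V_k$ from
$B$ one at a time, and then add them to $A$ one at a time. Let $y(v)$ be the
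total change of $\Phi(A,B)$ in the two steps that involve $v$. We call $y$
the {\em sweep vector} of the partition.

\begin{lem}
\label{lem:sweep}
The sweep vector has the following properties.
\begin{itemize}
\item[(a)] $y(\Omega)=F(\Omega)$ if $\Omega=V_1\cup\dots\cup V_k$.
\item[(b)] $y(\Omega)\le F(\Omega)$ for every $\Omega\subseteq\cV$.
\item[(c)] $y=\partial f$ for some $0\le f\le w$ that is supported on links
from an earlier block to a later block.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is a telescoping sum. In particular $y(\cV)=0$.

Fix $\Omega$ and follow $\Psi=\Phi(A\cap\Omega,B)$ during the sweep. It is
zero at the start and at the end. By Lemma~\ref{lem:marg}, adding
$i\in\Omega$ to $A$ increases $\Psi$ at least as much as it increases
$\Phi(A,B)$. Removing $j\in\Omega$ from $B$ decreases $\Psi$ at most as much
as it decreases $\Phi(A,B)$. Adding $i\notin\Omega$ has no effect on $\Psi$.
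If $\mu_j$ is the decrease of $\Psi$ when $j\notin\Omega$ is removed, we get
\begin{equation}
\label{eq:mu}
y(\Omega)\le\sum_{j\notin\Omega}\mu_j .
\end{equation}

Let $(A,B)$ be the pair just after $j$ is removed. Lemma~\ref{lem:marg}
gives
\[
\mu_j\le\Phi(\Omega,(B\setminus\Omega)\cup j)-\Phi(\Omega,B\setminus\Omega).
\]
These bounds sum to $F(\Omega)$, which proves (b).

The same lemma gives $\mu_j\le\Phi(A\cap\Omega,\{j\})\le
w(A\cap\Omega,\{j\})$, and $A$ is the union of the blocks before that of
$j$. By \eqref{eq:mu}, $y(\Omega)$ is at most the weight of the links that
leave $\Omega$ and go to a later block. This holds for all $\Omega$, and
$y(\cV)=0$. These are exactly the conditions of Gale's feasibility
theorem~\cite{Gale} for the flow in (c).
\end{proof}

We now describe the algorithm. It is given $0<\ep<1/2$ and a number
$\alpha\ge1$ with $w(\Omega^*)\le\alpha C$. Choose a power of two $\eta$
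between $\ep b/(4mn)$ and $\ep b/(2mn)$, and round the weights up to
multiples of $\eta$. This adds at most $b\le C$ to the weight of any cut,
and Lemma~\ref{lem:sweep} remains true. From now on the algorithm uses the
rounded weights, with $\alpha$ increased by one.

Put $N=\lceil W/(\ep b)\rceil$, $a_0=0$ and
$a_{k+1}=\lfloor(1+\ep)a_k\rfloor+1$. Let $K=O(\ep^{-1}\log N)$ be the least
index with $a_K>N$, and put $T=\lceil2K\alpha/\ep\rceil$. Define
\begin{gather*}
\cU=\{u\in[0,N]^\cV: u_s=N,\ u_d=0\},\\
\psi(z)=\sum_{k=0}^{K-1}(z+1-a_k)_+,\quad
R(u)=\sum_{(i,j)}w_{ij}\psi(u_i-u_j).
\end{gather*}
An integer point $u\in\cU$ is the sum of the indicator vectors of its
{\em level cuts} $\Omega_\tau=\{v:u_v>\tau\}$, $\tau=0,\dots,N-1$.

Start with $J_0=R$. For $t=0,\dots,T-1$, perform the following steps.
\begin{enumerate}
\item Find an integer minimizer $u^t$ of $J_t$ on $\cU$.
\item Use $u^t$ to compute a vector $\tilde x^t$ whose entries are multiples
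of $\eta$. Record some cuts, each with an upper bound on its value.
\item Set $J_{t+1}(u)=J_t(u)+\langle\tilde x^t,u\rangle$.
\end{enumerate}
Let $\widehat F$ be the smallest bound recorded during the whole run. We
will use two versions of Step 2. Both satisfy the hypothesis of the next
lemma.

\begin{lem}
\label{lem:conv}
Suppose that in each round $\|\tilde x^t-x\|_1\le\ep C$ for some $x$ such
that
\begin{itemize}
\item[(i)] $x=\partial f$, where $0\le f\le w$ and $f_{ij}=0$ unless
$u^t_i\ge u^t_j$;
\item[(ii)] $x(\Omega^*)\le C$;
\item[(iii)] $x(\Omega_\tau)\ge(1-\ep)\widehat F$ for every level cut of
$u^t$.
\end{itemize}
Then $(1-\ep)^2\widehat F\le(1+5\ep)C$.
\end{lem}

\begin{proof}
Write $u=u^t$ and take any $u'\in\cU$. For a link $e=(i,j)$ put
$z_e=u_i-u_j$ and $z'_e=u'_i-u'_j$. By the optimality condition for $u$,
there are subgradients $h_e$ of $\psi$ at $z_e$ such that
\begin{equation}
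\label{eq:opt}
J_t(u')\ge J_t(u)+\sum_e w_eD_e,
\end{equation}
where $D_e=\psi(z'_e)-\psi(z_e)-h_e(z'_e-z_e)\ge0$.

Consider a link with $f_e>0$. By (i), $z_e$ is an integer in $[0,N]$, so
$a_k\le z_e<a_{k+1}$ for some $k<K$. Put $\zeta=a_k-1$. Then
\[
0<z_e-\zeta\le a_{k+1}-a_k\le\ep z_e+1 .
\]
The function $\psi(z)-(z-\zeta)_+$ is convex and has subgradient $h_e-1$ at
$z_e$. Hence
\[
D_e\ge(z'_e-\zeta)_+-(z'_e-\zeta)=(\zeta-z'_e)_+ .
\]
Since $f_e\le w_e$, we obtain
\[
w_eD_e+f_ez'_e\ge f_e\zeta\ge(1-\ep)f_ez_e-w_e .
\]
The outer inequality also holds when $f_e=0$. Sum it over the links and use
\eqref{eq:opt} together with $\sum_ef_ez_e=\langle x,u\rangle$ and
$\sum_ef_ez'_e=\langle x,u'\rangle$. This gives
\[
J_{t+1}(u')\ge J_t(u)+(1-\ep)\langle x,u\rangle-W-\ep CN .
\]
By (iii), $\langle x,u\rangle=\sum_\tau x(\Omega_\tau)\ge(1-\ep)N\widehat F$.
Also $W\le\ep CN$ and $J_0\ge0$. Therefore
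\begin{equation}
\label{eq:low}
\min_\cU J_T\ge TN\big((1-\ep)^2\widehat F-2\ep C\big).
\end{equation}

Now evaluate $J_T$ at $N$ times the indicator vector of $\Omega^*$. We have
$\psi(N)\le2KN$, $\psi(0)=1$ and $\psi(-N)=0$. By (ii),
\[
\min_\cU J_T\le TN(1+\ep)C+2KN\alpha C+W\le TN(1+3\ep)C .
\]
Comparison with \eqref{eq:low} proves the lemma.
\end{proof}

Step 1 is the linear programming dual of a minimum-cost flow problem. Each
link gives $K$ parallel arcs of capacity $w_{ij}$ and costs $a_k-1$. The
constraints of $\cU$ give $O(n)$ uncapacitated arcs. The linear term of
$J_t$ gives the supplies, which we balance at $d$ since $u_d=0$. The costs
are integers, so shortest path distances in the residual graph of an optimal
flow give an integer minimizer. After the capacities and supplies are
divided by $\eta$, all data are integers bounded by $\poly(nNT)$.
Minimum-cost flow~\cite{CKL} and shortest paths with negative
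lengths~\cite{BNW} on $m'$ arcs with integer data bounded by $U$ take time
$(m')^{1+o(1)}\poly(\log U)$. So Step 1 takes time
$m^{1+o(1)}\poly(K,\log T)$.

We can now prove the main result of this section.

\begin{thm}
\label{thm:general}
Consider a network with independent inputs and conditionally independent
outputs. Suppose that we are given the link weights and a number
$\alpha\ge1$ such that $w(\Omega^*)\le\alpha C$ for some minimum cut. Put
$\ell=\log(2W/(\ep b))$. A cut of value at most $(1+\ep)C$ can be found with
$O(n\alpha\ell/\ep^2)$ evaluations of $F$ and $O(\alpha\ell/\ep^2)$
minimum-cost flow computations on $O(m\ell/\ep)$ arcs. One may always take
$\alpha=2\Delta^2$.
\end{thm}

\begin{proof}
In Step 2, sort the nodes by nonincreasing $u^t$, with $s$ first and $d$
last, and make each node a block. By Lemma~\ref{lem:sweep}(a), the sweep
vector $x$ is determined by the values of the $n-1$ proper initial segments.
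Record these cuts and their values, and round $x$ to multiples of $\eta$.
The rounding error is at most $n\eta\le\ep C$. Every level cut is an initial
segment, so parts (c), (b) and (a) of Lemma~\ref{lem:sweep} give (i), (ii)
and (iii). Apply Lemma~\ref{lem:conv} with $\ep$ divided by a constant. The
last assertion is Lemma~\ref{lem:alpha}.
\end{proof}

A single evaluation of $F$ may still involve a large matrix. The second
version of Step 2 looks only inside cuts of small weight. Here
$\alpha=2\Delta^2+1$, so $w(\Omega)\le\alpha F(\Omega)$ for every cut. Let
$\Omega'$ be a minimum cut of the wired network with capacities $w$, and put
\begin{equation}
\label{eq:M}
C'=w(\Omega'),\qquad M=\alpha C'/\ep .
\end{equation}
Then $C\le F(\Omega')\le C'\le\alpha C$ and $C'\le w(\{s\})$.

\begin{prop}
\label{prop:light}
A cut of value $(1+O(\ep))C$, and an estimate of $C$ with error $O(\ep C)$,
can be obtained when the evaluations of $F$ in each round are replaced by
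$2n$ marginals. Each has the form
\begin{equation}
\label{eq:marg}
\Phi(A,B)-\Phi(A\setminus v,B\setminus v),\qquad w(A,B)\le M,
\end{equation}
and is needed only to within $\ep C/(4n)$. Membership in $A$ and $B$ can be
tested in constant time.
\end{prop}

\begin{proof}
Call a level cut of $u^t$ {\em light} if its weight is at most $M$. The
light cuts are found by sorting and partial sums. They are nested, so they
divide $\cV$ into blocks. Let $y$ be the sweep vector of this partition. At
every step of the sweep, either $A$ or $B$ is empty, or $A\subseteq\Omega$
and $B\subseteq\Omega^c$ for a light cut $\Omega$. So $y$ is determined by
$2n$ marginals \eqref{eq:marg}. Membership is tested by comparing positions
in the sweep.

Let $w^\downarrow$ equal $w$ on the links with $u^t_i>u^t_j$ and zero on the
others, and set
\[
x=(1-\ep)y+\frac{\ep}{\alpha}\,\partial w^\downarrow .
\]
Record $\Omega'$ with the bound $C'$, and the light cuts with their values.

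Condition (i) follows from Lemma~\ref{lem:sweep}(c). Condition (ii) follows
from Lemma~\ref{lem:sweep}(b) and
$\partial w^\downarrow(\Omega^*)\le w(\Omega^*)\le\alpha C$. For a level cut
we have $\partial w^\downarrow(\Omega_\tau)=w(\Omega_\tau)$. Also
$y(\Omega_\tau)\ge0$, because the flow of Lemma~\ref{lem:sweep}(c) never
enters $\Omega_\tau$. Thus $x(\Omega_\tau)\ge(1-\ep)F(\Omega_\tau)$ if
$\Omega_\tau$ is light, and $x(\Omega_\tau)\ge\ep M/\alpha=C'$ otherwise.
This proves (iii).

The errors in the marginals total at most $\ep C/2$, and rounding adds at
most $n\eta\le\ep C/2$. So Lemma~\ref{lem:conv} applies. By
Lemma~\ref{lem:sweep}(a), the same marginals give the values of the light
cuts to within $\ep C/2$. We return the cut with the smallest computed bound,
together with that bound.
\end{proof}

\section{Wireless network models}
\label{sec:models}

\subsection{Deterministic model (ADT)}

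Signals are vectors in $\mathbb{F}_p^q$ for a fixed prime $p$. Node $j$
receives $\sum_i\mathbf{S}^{q-n_{ij}}\bX_i$, where $\mathbf{S}$ is the lower
shift matrix and $0\le n_{ij}\le q$. Take uniform inputs and measure
information in $p$-ary symbols. Then $\Phi(A,B)$ is the rank of the transfer
matrix from $A$ to $B$, the weights are $w_{ij}=n_{ij}$, and the capacity is
the integer $C\le q$~\cite{ADT}.

\begin{thm}
\label{thm:adt}
The capacity of an ADT network, layered or not, can be computed exactly
\begin{itemize}
\item[(a)] in time $n^{1+o(1)}\poly(\Delta q)$, together with a minimum cut;
\item[(b)] in time $\tO(n^\omega q)$, whatever the degree.
\end{itemize}
\end{thm}

\begin{proof}
(a) Apply Proposition~\ref{prop:light} with $\ep$ a small multiple of $1/q$.
Since cut values are integers, the answer is exact. Every link has weight at
least one, so in \eqref{eq:marg} there are at most $M=\poly(\Delta q)$ links
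from $A$ to $B$. The rank is additive over the connected components of these
links. We find the component of $v$ by graph search and compute the marginal
by Gaussian elimination in time $\poly(\Delta q)$. The number of rounds is
$\tO(\Delta^2q^2)$.

(b) We use random linear relaying as in~\cite{ADT,KM}, but restrict the
relays to Toeplitz maps. Work over a finite extension of $\mathbb{F}_p$,
which does not change ranks. Identify vectors with polynomials in $z$ of
degree less than $q$, so that $\mathbf{S}$ is multiplication by $z$ modulo
$z^q$. Give each relay $v$ a polynomial $g_v$ of degree less than $2q$, and
consider the system
\begin{equation}
\label{eq:system}
\begin{aligned}
y_v&\equiv\textstyle\sum_iz^{q-n_{iv}}x_i \pmod{z^q},\\
0&\equiv\textstyle\sum_iz^{q-n_{id}}x_i \pmod{z^q},\\
g_vy_v&\equiv r_v+z^qx_v \pmod{z^{2q}}.
\end{aligned}
\end{equation}
Here $v$ ranges over the relays, $i$ ranges over the nodes other than $d$,
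and all unknowns $x_i,y_v,r_v$ have degree less than $q$. The $x_i$
determine the other unknowns. We show that for generic $g_v$ the solution
space has dimension $q-C$.

Take $x$ supported on $\Omega^*$. Requiring that all nodes outside
$\Omega^*$ receive zero imposes $C$ linear conditions. The relays in
$\Omega^*$ impose $q(|\Omega^*|-1)$ more, and the remaining equations then
hold automatically. So the dimension is always at least $q-C$.

For the converse, choose the $g_v$ independently and uniformly over a field
with $Q>2^n$ elements. If $y_v\ne0$, then $g_vy_v$ modulo $z^{2q}$ is
uniform on the multiples of some $z^a$ with $a<q$. Its upper $q$
coefficients are therefore uniform. Associate with $x$ the cut $\Omega$
consisting of $s$ and the relays with $y_v\ne0$. If $x$ is a solution, it is
supported on $\Omega$ and every node outside $\Omega$ receives zero. For
each $\Omega$ there are at most $Q^{q|\Omega|-F(\Omega)}$ such vectors, and
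each is a solution with probability $Q^{-q(|\Omega|-1)}$. The expected
number of solutions is at most $2^nQ^{q-C}<Q^{q-C+1}$. Hence some choice of
the $g_v$ gives dimension $q-C$.

A minor that certifies this dimension is a nonzero polynomial over
$\mathbb{F}_p$, of degree $O(nq)$, in the coefficients of the $g_v$. By the
Schwartz-Zippel lemma, a random choice in an extension with $\poly(nq)$
elements gives the same dimension with high probability.

Without the degree bounds, the solutions of \eqref{eq:system} form a module
defined by $O(n)$ congruences of order at most $2q$ in $O(n)$ polynomials. A
row-reduced basis of such a module can be computed with $\tO(n^\omega q)$
field operations~\cite[Theorem 1.2]{JNV}. If its row degrees are $\delta_k$,
the predictable degree property of reduced bases shows that the solutions of
degree less than $q$ have dimension $\sum_k(q-\delta_k)_+$. This determines
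$C$.
\end{proof}

\subsection{Gaussian relay network}

Here $Y_j=\sum_ih_{ij}X_i+Z_j$, with all inputs and noises i.i.d.\
$\mathcal{CN}(0,1)$. The real and imaginary parts of the gains are multiples
of $2^{-L}$ of absolute value at most $2^L$, where $L\ge1$. If $H_{BA}$ is
the matrix of gains from $A$ to $B$, then
\[
\Phi(A,B)=\log\det(I+H_{BA}H_{BA}^\dagger),
\]
and $w_{ij}=\log(1+|h_{ij}|^2)$. In particular
$\ell=O(L+\log(n/\ep))$.

A cut of small weight may now contain very many weak links. The next lemma
shows that distant ones have little effect on a marginal. Its error bound
does not depend on the size of the gains.

\begin{lem}
\label{lem:local}
Let $0<\lambda\le1/4$ and let $\rho\ge1$ be an integer. Among the links from
$A$ to $B$, call those with $|h_{ij}|\le\lambda/\Delta$ weak and the others
strong. Let $U$ be the set of nodes reachable from $v\in A\cup B$ along
these links, in either direction, using at most $\rho$ weak links. Replacing
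$(A,B)$ by $(A\cap U,B\cap U)$ changes the marginal \eqref{eq:marg} by at
most $8\lambda^{\rho+1}$. If $w(A,B)\le M$, then
\[
|U|\le(1+2M\Delta^2/\lambda^2)(\Delta+2)^\rho .
\]
\end{lem}

\begin{proof}
Let $\mathrm{i}=\sqrt{-1}$ and define matrices indexed by $A\cup B$:
\[
E=\begin{pmatrix}0&H_{BA}^\dagger\\ H_{BA}&0\end{pmatrix},\qquad
G=(I+\mathrm{i}E)^{-1}.
\]
We have $\det(I+\mathrm{i}E)=2^{\Phi(A,B)}$. By Cramer's rule, $g=G_{vv}$ is
positive and the marginal equals $-\log g$.

Split $E=E_s+E_w$ into its strong and weak entries. The row sums show that
$\|E_w\|\le\lambda$. Put $G_0=(I+\mathrm{i}E_s)^{-1}$ and $g_0=(G_0)_{vv}$,
which is positive for the same reason as $g$. Since $E_s$ is Hermitian,
$\|G_0\|\le1$ and $G_0+G_0^\dagger=2G_0^\dagger G_0=2G_0G_0^\dagger$. Thus
row $v$ and column $v$ of $G_0$ both have squared norm $g_0$. In the series
\[
G=\sum_{k\ge0}G_0(-\mathrm{i}E_wG_0)^k ,
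\]
the $(v,v)$ entry of term $k$ therefore has modulus at most $\lambda^kg_0$.
In particular $g\ge2g_0/3$.

The matrix $G_0$ is block diagonal over the components of the strong links,
and $U$ is a union of such components. So restricting $E$ to $U$ preserves
the $(v,v)$ entries of the terms with $k\le\rho$. The remaining terms obey
the same bound as before. If $g_U$ is the entry for the restricted matrix,
then
\[
|g-g_U|\le\frac{2g_0\lambda^{\rho+1}}{1-\lambda}\le4\lambda^{\rho+1}g .
\]
Since $4\lambda^{\rho+1}\le1/4$, this gives
$|\log g-\log g_U|\le8\lambda^{\rho+1}$.

A strong link has weight at least $\lambda^2/\Delta^2$, so there are at most
$\sigma=M\Delta^2/\lambda^2$ of them. At most $\sigma+1$ nodes are reachable
without weak links. Each further weak link multiplies the count by at most
$\Delta+1$ and then adds at most $2\sigma$ endpoints of strong links. The
bound on $|U|$ follows by induction.
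\end{proof}

\begin{thm}
\label{thm:gauss}
For every $\gamma>0$ there is a constant $c(\gamma)$ with the following
property. Given a Gaussian relay network of degree $\Delta$ and
$0<\ep<1/2$, one can find a cut of value at most $(1+\ep)C$, and estimate
$C$ within a factor $1+\ep$, in time
\[
O\big(n^{1+\gamma}(\Delta L/\ep)^{c(\gamma)}\big).
\]
In particular the time is $n^{1+o(1)}$ when $\Delta L/\ep=n^{o(1)}$.
\end{thm}

\begin{proof}
We use Proposition~\ref{prop:light}. Since $w(\{s\})=O(\Delta L)$, we have
$M=O(\Delta^3L/\ep)$. Apply Lemma~\ref{lem:local} with
\[
\lambda=\frac{\min\{1,\sqrt{\ep C'/\alpha}\}}{8n^\gamma},\qquad
\rho=\lceil1/\gamma\rceil .
\]
As $C'/\alpha\le C$, the error is at most $8\lambda^{\rho+1}\le\ep C/(8n)$.
By \eqref{eq:M},
\[
M/\lambda^2=64n^{2\gamma}\max\{M,\alpha^2/\ep^2\},
\]
so $|U|\le n^{2\gamma}(\Delta L/\ep)^{O(\rho)}$.

We find $U$ by graph search, compute $g_U$ exactly by Gaussian elimination,
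and take its logarithm to within $\ep C/(8n)$. This takes time polynomial in
$|U|$, $\Delta$, $L$ and $\log(n/\ep)$. There are $2n$ marginals and one
flow problem per round, and $O(\Delta^2\ell/\ep^2)$ rounds. The total time
is $n^{1+O(\gamma)}(\Delta L/\ep)^{O(\rho)}$. Finally, divide $\gamma$ and
$\ep$ by constants.
\end{proof}

In a physical network every pair of nodes may be joined by a link, although
few links are strong. Theorem~\ref{thm:general} is useful in this case too.

\begin{thm}
\label{thm:dense}
Let $\Delta,\Lambda\ge1$. Suppose that the gain matrix is a sum $H'+H''$ of
matrices with disjoint supports, where $H'$ has at most $\Delta$ nonzero
entries in each row and column and $\|H''\|\le\Lambda$. Given $\Delta$ and
$\Lambda$, a cut of value at most $(1+\ep)C$ can be found with
$n^{\omega+o(1)}\poly(\Delta\Lambda L/\ep)$ arithmetic operations.
\end{thm}

\begin{proof}
For a matrix $P$, write $\phi(P)=\log\det(I+PP^\dagger)$ and
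$w(P)=\sum_{j,i}\log(1+|P_{ji}|^2)$. Let $P=P_1+P_2$ be the matrix of a cut,
where $P_1$ consists of the entries from $H'$ of modulus at least
$2\Lambda$. Then $\|P_2\|\le3\Delta\Lambda$.

Split the links of $P_1$ into $2\Delta^2$ classes as in
Lemma~\ref{lem:alpha}, with conflicts defined by $H'$. The heaviest class
spans a submatrix $D+E$ of $P$, where $D$ is diagonal with entries of
modulus at least $2\Lambda$ and $\|E\|\le\Lambda$. Since
$D+E=(I+ED^{-1})D$, its singular values are at least half those of $D$.
Hence
\[
\phi(P)\ge\phi(D)/4\ge w(P_1)/(8\Delta^2).
\]
From $P_2P_2^\dagger\preceq2PP^\dagger+2P_1P_1^\dagger$ we get
\[
\phi(P_2)\le2\phi(P)+2w(P_1)\le18\Delta^2\phi(P).
\]
The inequalities $x/(1+x)\le\ln(1+x)\le x$ give
$w(P_2)\le(1+\|P_2\|^2)\phi(P_2)$. So Theorem~\ref{thm:general} applies with
$\alpha=O(\Delta^4\Lambda^2)$.

The value $F(\Omega)$ is the log determinant of the covariance matrix of
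$(\bX_{\Omega^c},\bY_{\Omega^c})$. The $n-1$ evaluations in one round are
thus given by nested principal minors of a positive definite matrix of order
$2n$. One triangular factorization yields them all in $n^{\omega+o(1)}$
operations~\cite{BH}. The flow problem of the round takes time
$n^{2+o(1)}\poly(\Delta\Lambda L/\ep)$.
\end{proof}

For example, $\Lambda=O(1)$ if the nodes lie in the plane at least unit
distance apart and the entries of $H''$ are $O(r^{-\beta})$ at distance $r$,
for a fixed $\beta>2$. The same factorization used inside~\cite{LSW} gives
$\tO(n^{\omega+1})$ operations, so for these networks
Theorem~\ref{thm:dense} saves a factor of almost $n$.

\section{A limit on precision}
\label{sec:lower}

The $k$-Cycle Hypothesis~\cite{PVW} states that for every $\beta>0$ there is
a constant $k$ such that no algorithm detects a $k$-cycle in a directed
graph with $m$ edges in time $O(m^{2-\beta})$. We use it in its form for
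randomized algorithms. The idea of reading cycle counts from an accurate log
determinant appears, for triangles in dense graphs, in~\cite{MNS}.

\begin{thm}
\label{thm:lower}
Suppose that, for some $0<\beta<1$, one can estimate $C$ within a factor
$1+\ep$ for Gaussian relay networks of degree three in time
$n^{2-\beta}\poly(L,\log(1/\ep))$. Then for every fixed $k$, directed
$k$-cycles can be detected in time $\tO(m^{2-\beta})$, and the $k$-Cycle
Hypothesis is false.
\end{thm}

\begin{proof}
Color the vertices at random with the residues modulo $k$, and keep only the
edges from each color to the next~\cite{AYZ}. A given $k$-cycle survives
with probability at least $k^{-k}$, and every remaining closed walk of
length $k$ is a cycle.

Replace the edges leaving each vertex by a binary tree with one leaf per
edge, all at depth $h=\lceil\log m\rceil$. Do the same for the entering
edges, and let each original edge join its two leaves. The new graph has
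$\nu=O(m\log m)$ vertices and in- and out-degrees at most two. Its vertices
lie in $\kappa=k(2h+1)$ cyclically arranged layers. If $P_+$ is its
adjacency matrix, then $\tr P_+^\kappa\ge1$ when a $k$-cycle has survived,
and $\tr P_+^\kappa=0$ otherwise. Let $P_-$ be obtained by negating the
entries between the last layer and the first.

Let $\delta$ be the largest power of two with
$\delta^2\le1/(4\kappa\nu9^{\kappa+1})$. For each sign we build a network of
degree three. A binary tree of unit gains leads from $s$ to $\nu$
transmitters. These are joined to $\nu$ receivers by the gain matrix
$\delta(I+P_\pm)$. A second binary tree of unit gains leads from the
receivers to $d$.

Since $\|I+P_\pm\|\le3$, the cut consisting of the first tree has value less
than one bit. Every other cut is left by a link of unit gain and has value
at least one bit. So the minimum cut value, in nats, is
\[
C_\pm=\sum_{r\ge1}\frac{(-1)^{r+1}\delta^{2r}}{r}\,
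\tr\big[\big((I+P_\pm)(I+P_\pm^T)\big)^r\big].
\]
The trace in term $r$ is a sum over closed walks with at most $r$ forward
and $r$ backward steps. A walk can contribute differently to the two
networks only if it winds around the layers, which needs $\kappa$ steps in
one direction. Thus the terms with $r<\kappa$ agree. For $r=\kappa$, only
$P_\pm^\kappa$ and its transpose differ, and
$\tr P_-^\kappa=-\tr P_+^\kappa$. The terms with $r>\kappa$ contribute at
most $4\nu(9\delta^2)^{\kappa+1}\le\delta^{2\kappa}/\kappa$ to the
difference. Hence
\[
\Big|\,|C_+-C_-|-\frac{4\delta^{2\kappa}}{\kappa}\tr P_+^\kappa\Big|
\le\frac{\delta^{2\kappa}}{\kappa}.
\]
Estimates of $C_+$ and $C_-$ with $\ep=\delta^{2\kappa}/(4\kappa)$ therefore
decide whether $\tr P_+^\kappa=0$. For fixed $k$ we have $n=O(m\log m)$,
$L=O(\log m)$ and $\log(1/\ep)=O(\log^2m)$. Repeating the coloring
$O(k^k\log m)$ times completes the proof.
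\end{proof}

\end{document}
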